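# A fractal Goodstein principle independent of Π₃-reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández-Duque and Weiermann introduced Goodstein processes with a hierarchy of bases. They proved that these processes terminate and that Kripke–Platek set theory KP cannot prove this. We prove termination for a larger class of processes, in which a base may duplicate a whole segment of the hierarchy. Only hereditary exponential notation is used. For one explicit process in this class, termination is unprovable in KP + Π₃-reflection.

## 1. Introduction

### Known results

Goodstein's theorem [Go] is unprovable in Peano arithmetic [KiP]. The strongest extensions I know of, for explicitly defined processes, are the following.

* **Using only exponentiation.** The fractal Goodstein processes of Fernández-Duque and Weiermann terminate, and KP does not prove termination of their greedy process [FW, Theorems 1 and 2]. Fernández-Duque, Morreel and Weiermann [FMW] found a tight ordinal assignment and phase transitions below KP.
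* **Using faster functions in the normal forms.** Independence from KP was obtained in [AWW, FW2]. Gjetaj and Weiermann [GW] reached ID₂, using a Hardy hierarchy of Bachmann–Howard length.

Principles of a different kind, which take a dilator as input, are studied in [Ab, AFRW, Uf].

### New results

The processes of [FW] have ordinal assignments below the Bachmann–Howard ordinal, so a substantially stronger independence result needs a larger class of processes. In Section 2 we attach two numbers to each base, a *reach* and a *counter*. We then define *runs*, and one explicit *greedy process*. The definitions involve no ordinals and no fast-growing functions.

**Theorem A.** Every run is finite. Every fractal Goodstein sequence of [FW] is the sequence of numbers of a run.

**Theorem B.** Let Len(n) be the number of steps the greedy process takes to reach 0 from n. Then Len eventually dominates every provably recursive function of KP + Π₃-reflection. Hence this theory does not prove the true Π⁰₂ sentence "the greedy process reaches 0 from every n".

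Theorem A contains Theorem 1 of [FW]. Theorem B replaces KP in [FW], and ID₂ in [GW], by a much stronger theory. In particular, the sentence is unprovable in every IDₙ, in Π¹₁-CA₀, in Δ¹₂-CA + BI and in KPM. I do not determine its exact strength.

### Sources of ideas

Interpreting the duplication of a finite pattern as reflection between ordinals is the idea behind Carlson's patterns of resemblance [Ca]. Hunter [Hu] used it to prove that the Bashicu matrix system is well-ordered, and our duplication rule resembles Bashicu's. The counters are reminiscent of Taranovsky's degrees of reflection [Ta]. The frames of Section 6 imitate the collapsed Skolem hulls used in ordinal analyses of stability [Ra2].

The lower bound uses the ordinal analysis of Rathjen [Ra] and Michelbrink [Mi], in the form stated in Section 5.

## 2. The processes

### Polynomials

Let $D$ be a linear order whose first elements are $0<1$. The set $P(D)$ of *polynomials* consists, recursively, of the expressions
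$$T^{p_1}x_1+\dots+T^{p_k}x_k\qquad(k\ge0,\quad p_1>\dots>p_k\text{ in }P(D),\quad x_i\in D\setminus\{0\}),$$
ordered lexicographically. The *digits* of a polynomial are its coefficients, including those inside exponents.

For a finite or infinite ordinal $\delta\ge2$, write $P(\delta)$ for $P([0,\delta))$. Evaluation $p\mapsto p(\delta)$ at $T=\delta$ is strictly increasing on $P(\delta)$. For an integer $b\geq 2$ it is an isomorphism $P(b)\to\mathbb N$. Its inverse $n\mapsto\langle n\rangle_b$ is the hereditary base-$b$ expansion.

A strictly increasing map $f$ fixing 0 and 1 acts on polynomials through their digits, and $p\mapsto fp$ is strictly increasing. If $f\le f'$ pointwise, then $fp\le f'p$.

### Substitutions

Let $B$ be a nonempty set of integers $\ge2$, called *bases*. The *base of* $x\ge\min B$ is the largest $b\in B$ with $b\le x$. We extend a map $f$ from $B$ to the ordinals recursively by
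$$f(x)=x\quad(x<\min B),\qquad f(x)=(f\langle x\rangle_b)(f(b))\quad(b\text{ the base of }x).\tag{1}$$
Thus we rewrite the digits recursively and replace $b$ by $f(b)$.

We require $f(b)>f(b-1)$ for every $b\in B$. By induction over the bases, $f$ is then strictly increasing. If its values are finite, we call $f$ a *base change*. The requirement also holds for every increasing map from $B$ to the ε-numbers.

### Moves and runs

A *marked hierarchy* $H$ consists of a finite set $B$ of bases and, for each $b\in B$, an integer *reach* $r_b\ge b$ and a *counter* $g_b\in P(r_b)$. So the counter is a natural number written in base $r_b$.

The base $b$ is *fertile* if $r_b>b$ and $g_b\ne0$. In that case $g_b^-$ is the predecessor of $g_b$ in $P(r_b)$, that is, the counter minus one.

For a base change $f$, the marked hierarchy $fH$ has bases $f(b)$, reaches $f(r_b)$ and counters $fg_b$.

A *state* is a pair $(H,n)$ with $n\in\mathbb N$. There are three kinds of *moves*.

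1. **Base change.** Pass from $(H,n)$ to $(fH,f(n))$, or back.
2. **Lowering.** Decrease $n$, some reaches or some counters, so that the result is still a state.
3. **Budding** at a fertile base $b$ with reach $r$. Let $f$ be the base change with
$$f(c)=c\ \ (c<b),\qquad f(b)=r,\qquad f(c)=f(c-1)+1\ \ (c>b)$$
for $c\in B$. Pass to $(H',f(n))$, where $H'$ is $fH$ together with the old bases in $[b,r)$, marked as follows.
   * The old base $b$ gets reach $f(r)$ and counter $g_b^-$.
   * An old base $c\in(b,r)$ gets reach $r'_c=\min(r_c,r-1)$. Its counter $g'_c$ is the largest element of $P(r'_c)$ that is $\le g_c$.

In words, budding replaces $b$ by its reach and leaves the old segment $[b,r)$ behind. The counter of the old $b$ performs an ordinary Goodstein step: subtract one and change the base.

The maps that accompany buddings and forward base changes *respect expansions*. This means that they fix the numbers below the least base, and that if $x$ has base $b$, then $f(x)$ has base $f(b)$ in the new hierarchy and expansion $f\langle x\rangle_b$. Compositions of such maps also respect expansions.

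A *run* is a sequence of states $(H_i,n_i)$ such that $(H_{i+1},n_{i+1}+1)$ is obtained from $(H_i,n_i)$ by finitely many moves.

### The greedy process

Let $H_0$ have bases 2 and 6, with
$$r_2=2,\quad g_2=0,\qquad r_6=7,\quad g_6=T^{T^T}.$$
Obtain $H_{i+1}$ from $H_i$ in two phases.

* Go through the bases of $H_i$ from largest to smallest, budding once at each fertile one. Budding does not move smaller bases, so this is well defined.
* Apply the base change $f$ that raises the least base by 1 and sends every other base $b$ to the least multiple of $f(b')$ above $f(b-1)$, where $b'$ is the preceding base.

Let $\uparrow_i$ be the composition of the accompanying maps. The greedy process starting at $n$ is
$$n_0=n,\qquad n_{i+1}=\max(\uparrow_i n_i-1,\,0).$$

The hierarchies $H_i$ are finite, computable and independent of $n$. The least base of $H_i$ is $i+2$, and its counter is 0. Each base of $H_i$ divides the next, as in [FW].

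For example, take $n=10=6+2^2$. Budding at 6 gives the bases $2,6,7$ and the number $7+2^2$. The second phase gives the bases $3,30,60$ and the number $60+3^3$. So $n_1=86$.

## 3. Every run is finite

As in Goodstein's proof, we substitute ordinals for the bases. Let $\mathcal E$ be the set of countable ε-numbers.

We define a relation $R(\alpha,\rho,p)$ for $\alpha\in\mathcal E$, $\alpha\le\rho\le\omega_1$ and $p\in P(\rho)$. A *fact over* a set $X$ of countable ordinals is a true statement of one of the forms
$$\gamma\in\mathcal E,\qquad \gamma=s(\delta),\qquad R(\gamma,\delta,s),$$
where $\gamma,\delta\in X$, and $s\in P(\delta)$ has its digits in $X$.

**Definition.** $R(\alpha,\rho,p)$ holds if $\alpha=\rho$ or if the following is true. Let $q<p$ in $P(\rho)$. Let $X\subseteq\rho$ be finite and contain $0,1,\alpha$ and the digits of $q$, and let finitely many facts over $X$ be given. Then there is a strictly increasing $\mu:X\to\alpha$ such that

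* $\mu$ is the identity on $X\cap\alpha$;
* the given facts remain true when $\mu$ is applied to their parameters;
* $R(\mu(\alpha),\rho,\mu q)$ holds.

This is a recursion on $\rho$ and, for fixed $\rho$, on $\alpha$.

**Lemma 1.** If $R(\alpha,\rho,p)$, $\alpha\le\rho'\le\rho$, $p'\in P(\rho')$ and $p'\le p$, then $R(\alpha,\rho',p')$.

*Proof.* Use induction on $\alpha$, and assume $\alpha<\rho'$. Any $q$, $X$ and facts that must be treated for $(\rho',p')$ must also be treated for $(\rho,p)$. The resulting $\mu$ satisfies $R(\mu(\alpha),\rho,\mu q)$. Since $\mu q\in P(\alpha)$, the induction hypothesis gives $R(\mu(\alpha),\rho',\mu q)$. ∎

**Lemma 2.** There are uncountably many $\alpha\in\mathcal E$ such that $R(\alpha,\omega_1,p)$ holds for all $p\in P(\omega_1)$.

*Proof.* Consider the structure on $\omega_1$ with the relations $<$, $\mathcal E$, and
$$\gamma=s(\delta),\qquad R(\gamma,\delta,s),\qquad R(\gamma,\omega_1,s).$$
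Here there is one relation symbol for each shape of $s$, and the digits of $s$ are further arguments. The language is countable. So a club of $\alpha\in\mathcal E$ are universes of elementary substructures.

Fix such an $\alpha$ and use induction on $p$ in the well-order $P(\omega_1)$. Let $q<p$, $X$ and finitely many facts be given. By induction $R(\alpha,\omega_1,q)$ holds. Form the conjunction of this statement, the given facts and the order relations on $X$. Quantify existentially over the elements of $X\setminus\alpha$. By elementarity there are witnesses below $\alpha$, and they define $\mu$. ∎

Let $H$ be a marked hierarchy with bases $B$. Call an increasing map $o:B\to\mathcal E$, extended by (1), *sound* if
$$R(o(b),o(r_b),og_b)\quad\text{for all }b\in B.$$
By Lemmas 1 and 2, every $H$ has a sound map.

**Lemma 3.** Suppose a move leads from $(H,n)$ to $(H',n')$ and $o$ is sound for $H$. Then some $o'$ is sound for $H'$ and satisfies $o'(n')\le o(n)$.

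*Proof.* For a base change $f$, the equations $o'(f(b))=o(b)$ for $b\in B$ imply $o'\circ f=o$, by induction using (1). This handles base changes in both directions. For a lowering, keep $o$ and apply Lemma 1.

Now bud at $b$, with $r$ and $f$ as in the definition of budding. Put
$$\alpha=o(b),\qquad\rho=o(r),\qquad q=og_b^-,\qquad X=\{o(x):x<r\}.$$
Take the following facts over $X$:

* $o(c)\in\mathcal E$, for bases $c<r$;
* $o(x)=(o\langle x\rangle_c)(o(c))$, for $\min B\le x<r$ with base $c$;
* $R(o(c),o(r'_c),og'_c)$, for bases $c\in(b,r)$.

The last statements are true by Lemma 1, and their parameters lie in $X$ because $r'_c<r$. Apply $R(\alpha,\rho,og_b)$ to obtain $\mu$. Define
$$o'(f(c))=o(c)\quad(c\in B),\qquad o'(c)=\mu(o(c))\quad(c\in B\cap[b,r)).$$
This is an increasing map into $\mathcal E$, because $\mu$ fixes $X\cap\alpha$ and takes values below $\alpha$.

As before, $o'\circ f=o$. Numbers below $r$ have the same base in $H$ and $H'$. So the second group of facts gives, by induction, $o'(x)=\mu(o(x))$ for all $x<r$.

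Soundness at the bases $f(c)$ follows from $o'\circ f=o$. At the old base $b$ it is the statement $R(\mu(\alpha),\rho,\mu q)$. At the other old bases it is the image under $\mu$ of the third group of facts. Finally, $o'(n')=o(n)$. ∎

Along a run, Lemma 3 gives sound maps $o_i$ with
$$o_{i+1}(n_{i+1})<o_{i+1}(n_{i+1}+1)\le o_i(n_i).$$
So every run is finite. In particular, the greedy process always reaches 0.

## 4. The sequences of [FW] are runs

Write $S_B(x)$ for the least base above $x$, or $\infty$ if there is none. In [FW], each base divides the next. A step passes from $(B,n)$ to $(C,{\uparrow}n-1)$, where $C$ is a *good successor* of $B$ and ${\uparrow}$ is the *upgrade*. We need only the following properties, from [FW, Sections 2–3].

* **(U1)** ${\uparrow}$ is strictly increasing and is the identity below $\min B$. Also ${\uparrow}\min B=\min C$, and ${\uparrow}b=S_C({\uparrow}(b-1))$ for $b\in B$.
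* **(U2)** If $x$ has base $b$, then ${\uparrow}x=({\uparrow}\langle x\rangle_b)(c)$. Here $c$ is the least element of $C$ with $c\ge{\uparrow}b$ and $({\uparrow}\langle x\rangle_b)(c)<S_C(c)$, and $c$ is the base of ${\uparrow}x$.
* **(U3)** If $\min B<b\in B$, then ${\uparrow}b$ is the least multiple of the base of ${\uparrow}(b-1)$ that exceeds ${\uparrow}(b-1)$.

For $N\ge\min B$, let $H(B,N)$ have the bases $b\in B\cap[0,N]$, with reach $b+1$ and counter $\langle m_b\rangle_b$, where $m_b=\min(S_B(b),N+1)$. The next lemma completes the proof of Theorem A.

**Lemma 4.** For $n\le N$, finitely many moves lead from $(H(B,N),n)$ to $(H(C,{\uparrow}N),{\uparrow}n)$.

*Proof.* Let $b^*$ be the base of ${\uparrow}(m_b-1)$. By (U1), the sets $C\cap[{\uparrow}b,b^*]$ partition $C\cap[0,{\uparrow}N]$. Let $m'_c=\min(S_C(c),{\uparrow}N+1)$. We claim that
$$\langle m'_c\rangle_c\le{\uparrow}\langle m_b-1\rangle_b\quad({\uparrow}b\le c<b^*),\qquad \langle m'_{b^*}\rangle_{b^*}\le{\uparrow}\langle m_b\rangle_b.\tag{2}$$
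The first inequality follows from the minimality in (U2). For the second, note that $v=({\uparrow}\langle m_b\rangle_b)(b^*)$ exceeds ${\uparrow}(m_b-1)$. If $m_b=N+1$, this gives $v\ge m'_{b^*}$. Otherwise $b\mid m_b$, so $b^*\mid v$, and (U3) gives $v\ge S_C(b^*)$.

For each $b$, bud at the current image of $b$ once for every element of $C\cap[{\uparrow}b,b^*)$. The reach of this image always exceeds it by exactly 1, since $b+1$ has base $b$. So each budding adds exactly one base.

Let $J$ be the order isomorphism from $C\cap[0,{\uparrow}N]$ onto the resulting bases. Apply a further base change, choosing the successive bases so large that $J$ becomes a base change too. Call the resulting hierarchy $H^*$, and let $\Phi$ be the composition of all accompanying maps.

Then $J(b^*)=\Phi(b)$, and this base has counter $\Phi\langle m_b\rangle_b$. Each base budded from $b$ has counter at least $\Phi\langle m_b-1\rangle_b$. Indeed, at the time of budding, the image of $\langle m_b-1\rangle_b$ is smaller than the counter, and its digits lie below the budding base and are not moved. All reaches in $H^*$ exceed their bases.

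By induction, $J({\uparrow}x)\le\Phi(x)$ for $x\le N$. This is clear for $x<\min B$. If $x$ has base $b$, then ${\uparrow}x$ has a base $c\le b^*$, and
$$J({\uparrow}x)=(J{\uparrow}\langle x\rangle_b)(J(c))\le(\Phi\langle x\rangle_b)(\Phi(b))=\Phi(x).$$
Together with (2), this shows that $(JH(C,{\uparrow}N),J({\uparrow}n))$ is a lowering of $(H^*,\Phi(n))$. Finally, undo the base change $J$. ∎

## 5. Rathjen's notation system

### Results quoted

Let $\mathcal T=\mathcal T(K)$ be the primitive recursive notation system of [Ra]. It is obtained from a weakly compact cardinal $K$ as follows.

The set $C(\alpha,\delta)$ is the closure of $\delta\cup\{0,K\}$ under $+$, the Veblen function $\varphi$, the map $a\mapsto\Omega_a$ below $K$, and the functions $\Xi,\Psi$ with arguments below $\alpha$. The set $M^0$ consists of the limit ordinals below $K$. For $\xi>0$, the set $M^\xi$ consists of those $\rho<K$ such that $C(\xi,\rho)\cap K=\rho$, $\xi\in C(\xi,\rho)$, and $M^\sigma$ is stationary in $\rho$ for all $\sigma\in C(\xi,\rho)\cap\xi$. Then $\Xi(\alpha)=\min M^\alpha$ and, for $\xi\le\alpha$,
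$$\Psi^\xi_\pi(\alpha)=\min\{\rho\in M^\xi\cap\pi: C(\alpha,\rho)\cap\pi=\rho\text{ and }\pi,\alpha\in C(\alpha,\rho)\}.$$

**We write $\Xi(\alpha)$ as $\Psi^\alpha_K(\alpha)$.** Each term of $\mathcal T$ then has a unique normal form of one of two types.

* A *simple* term is $0$, $a+b$, $\varphi ab$, $\Omega_a$ or $K$. Its *kind* is $0,1,2,3,4$ respectively. Its *parts* $a,b$, where present, are smaller than the term. In a sum, $a$ is the leading additively principal summand and $b>0$ is the rest.
* A *collapse* is $\Psi^\xi_\pi(\alpha)$. Its *parts* are $\pi$, the *argument* $\alpha$ and the *degree* $\xi$.

The size $|u|$ of a term is 1 plus the sum of the sizes of its parts.

Besides elementary properties of $+,\varphi,\Omega$, we use only the following statements about terms.

* **(N1)** $u\in C(\alpha,\delta)$ if and only if either $u<\delta$, or all parts of $u$ lie in $C(\alpha,\delta)$ and the argument of $u$, if it has one, is below $\alpha$.
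* **(N2)** If $t=\Psi^\xi_\pi(\alpha)$, then $t<\pi$, $\xi\le\alpha$, $\pi,\alpha\in C(\alpha,t)$, $\xi\in C(\xi,t)$, and $C(\alpha,t)\cap[t,\pi)=\emptyset$. If $\pi$ is a collapse, its degree exceeds $\xi$.
* **(N3)** If $s=\Psi^\xi_\pi(\alpha)$, $t=\Psi^\sigma_\pi(\alpha)$, $\sigma<\xi$ and $\sigma\in C(\sigma,s)$, then $t\le s$.

(N1) is Rathjen's membership test for $C(\alpha,\delta)$. It shows that these sets are monotone in both variables. (N2) collects the defining and normal-form conditions. (N3) holds because its hypotheses give $s\in M^\sigma$.

Michelbrink [Mi] proved that the provably recursive functions of KP + Π₃-reflection are $<$-recursive for the order of $\mathcal T$. We use this in its standard descent-recursive form (see [FS]).

* **(N4)** For every provably recursive function $\theta$ of KP + Π₃-reflection there are primitive recursive $h:\mathbb N^2\to\mathcal T$ and $d:\mathbb N^2\to\mathbb N$ such that $\theta(x)\le d(x,\ell(x))$, where $\ell(x)$ is the least $\ell$ with $h(x,\ell+1)\ge h(x,\ell)$.

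### Comparing terms

Induction on size, using (N1), gives the following observation.

**(O)** Let $\delta\le\delta'$. Suppose a set $Y$ of terms misses $[\delta,\delta')$ and contains the parts of each of its elements $\ge\delta'$. Then $Y\cap C(\gamma,\delta')\subseteq C(\gamma,\delta)$ for all $\gamma$.

Every term $t$ has a unique *chain*
$$t=t_k<t_{k-1}<\dots<t_0,\qquad t_j=\Psi^{\xi_j}_{t_{j-1}}(\alpha_j),\qquad t_0\text{ simple}.$$
We call $k\ge0$ the *depth* of $t$ and $t_0$ its *root*.

**Lemma 5.** With this notation, the following hold for $1\le j\le k$.

1. $\alpha_1<\dots<\alpha_k$ and $\alpha_1\ge\xi_1>\dots>\xi_k$.
2. $C(\alpha_j,t)$ misses $[t,t_{j-1})$.
3. $t_{j-1},\alpha_j\in C(\alpha_j,t)$ and $\xi_j\in C(\xi_j,t)$.

Moreover, the parts of $t_0$ are below $t$.

*Proof.* (1) For $j<k$ we have $t_{j+1}<t_j\in C(\alpha_{j+1},t_{j+1})$, so $\alpha_j<\alpha_{j+1}$ by (N1). The rest is (N2).

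(2) For $j\le i\le k$, the set $C(\alpha_j,t)$ is contained in $C(\alpha_i,t_i)$, which misses $[t_i,t_{i-1})$.

(3) Use downward induction on $j$. The case $j=k$ is (N2). For $j<k$, the set $Y=C(\alpha_{j+1},t)$ contains $t_j$, hence its parts, and it misses $[t,t_j)$. Apply (O) to the memberships that (N2) gives for $t_j$.

The last claim is clear for $k=0$. Otherwise the parts of $t_0$ lie in $C(\alpha_1,t)$ and below $t_0$, so (2) applies. ∎

**Lemma 6.** Let $s<t$ be terms, with the chain of $t$ as above. Suppose that $Y$ misses $[s,t)$ and contains $t$, the parts of $s$, and the parts of each of its own elements $\ge t$.

(a) If $s$ is simple, then the tuple (kind, parts) of $s$ is lexicographically smaller than that of $t_0$.

(b) If $s=\Psi^\xi_\pi(\gamma)$ has depth $j$, then one of the following holds.

* (I) $t=\pi$.
* (II) $t$ has depth at least $j$, $t_{j-1}=\pi$, and $(\gamma,\xi)<(\alpha_j,\xi_j)$ lexicographically.

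*Proof.* All $t_i$ and their parts lie in $Y$. The parts of $t_0$ are below $t$, hence below $s$.

(a) A nonzero simple term is closed under the operations of lower kind. Since $t_0>s$ has its parts below $s$, the kind of $s$ is at most that of $t_0$. Suppose the kinds are equal.

* If $t_0=a+b$, then $a<s<a+b$, so $s=a+b'$ with $b'<b$.
* If $t_0=\varphi ab$ and $s=\varphi a'b'$, then $a'>a$ would give $t_0<\varphi as=s$. So $a'<a$, or $a'=a$ and $b'<b$.
* For $\Omega$-terms, use monotonicity.

(b) Since $s<\pi\in Y$, we have $t\le\pi$. Suppose $t<\pi$. The set $C(\gamma,s)$ contains $t_0$ and misses $[s,\pi)$, so $t_0\ge\pi$. Choose $i\ge1$ with $t_i<\pi\le t_{i-1}$.

By Lemma 5(3) and (O), the parts of $t_i$ lie in $C(\alpha_i,s)$, and $\xi_i\in C(\xi_i,s)$. If $\alpha_i<\gamma$, then $t_i\in C(\gamma,s)\cap[s,\pi)$, which is impossible. So $\gamma\le\alpha_i$.

It follows that $\pi\in C(\gamma,s)\subseteq C(\alpha_i,t_i)$. The last set misses $[t_i,t_{i-1})$, so $\pi=t_{i-1}$ and $i=j$.

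Finally suppose $\gamma=\alpha_j$. Since $s<t_j$, we have $\xi\ne\xi_j$, and (N3) excludes $\xi_j<\xi$. ∎

## 6. Realizing terms by bases

We now show that the greedy hierarchies create a base for every term, in the correct order and within a controlled time.

The argument of a collapse can be larger than the collapse itself. We therefore store a private copy of the argument just above the base representing the collapse, and let the counter refer to that copy. Frames keep track of these copies.

### Frames and points

Add symbols $\top_\gamma$ for $\gamma\in\mathcal T\cup\{\infty\}$. They lie above all terms and are ordered by $\gamma$. For $\gamma\in\mathcal T$, the symbol $\top_\gamma$ has kind 5 and the single part $\gamma$. The symbol $\top_\infty$ has kind 6 and no parts. These symbols count as simple.

A *frame* $F$ is a finite sequence. It has a set $U_F\subseteq\mathcal T$, a final segment of $U_F$ whose elements are called *native*, and a *bound* $\beta_F$. Frames are generated as follows.

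* The *main frame* is the empty sequence. Here $U_F=\mathcal T$, all terms are native, and $\beta_F=\infty$.
* Let $t$ be a collapse native to $F$, with chain as in Section 5, and let $1\le j\le k$. Then $G=F^\frown(t,j)$ is a frame, with
$$U_G=U_F\cap C(\alpha_j,t),\qquad\beta_G=\alpha_j.$$
Its native terms are the elements of $U_G$ above $t_{j-1}$.

We also call $\top_\gamma$ native to $F$ if $\gamma\in U_F$ and $\gamma\le\beta_F$. The symbol $\top_\infty$ is native to the main frame.

By (N1) and induction on frames, the parts of a native symbol of $F$ lie in $U_F$, and a native collapse has argument below $\beta_F$. In particular the whole chain of a native term is native. For $G=F^\frown(t,j)$, Lemma 5 now gives:

* $t_{j-1},\alpha_j\in U_G$, and $\xi_j\in U_{F^\frown(t,1)}$;
* each element of $U_G$ is below $t$, equal to $t_{j-1}$, or native to $G$.

A *point* is a pair $(F,u)$ with $u$ native to $F$. Order the points lexicographically as sequences $F^\frown u$, with proper initial segments coming first. A point $(G,u)$ is *inside* $F$ if $G$ equals or extends $F$. The largest point inside $F$ is $\operatorname{top}F=(F,\top_{\beta_F})$. The *owner* of the frame $F^\frown(t,j)$ is the point $(F,t)$.

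For native $u$, put $[u]_G=(G,u)$. For the other elements of $U_G$, where $G=F^\frown(t,j)$, put
$$[t_{j-1}]_G=(F,t),\qquad [u]_G=[u]_F\quad(u<t).$$
The map $u\mapsto[u]_G$ is strictly increasing.

### Codes and realizations

We use polynomials whose digits are $0,\dots,6$, followed by the points. Let $z=(F,t)$ be a point, with the chain of $t$ as before. Let $\kappa$ be the kind of $t_0$. Let $a,b$ be the images of the parts of $t_0$ under $[\cdot]_F$, with 0 for a missing part. Put
$$E_0=T^2,\qquad E_j=T\cdot[\xi_j]_{F^\frown(t,1)}\quad(1\le j\le k),$$
and define
$$\operatorname{code}z=T^{T^2+4}\kappa+T^{T^2+3}a+T^{T^2+2}b+\sum_{j=1}^kT^{E_{j-1}}\cdot\operatorname{top}(F^\frown(t,j))+T^{E_k+1}.$$
Zero summands are omitted. The exponents decrease by Lemma 5(1). All digits are below $\operatorname{top}F$.

A finite set $X$ of points is *closed* if it contains the top of the main frame and, for each $(F,u)\in X$, it contains

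* $\operatorname{top}F$, and the owner of $F$ if there is one;
* $[v]_F$ for every part $v$ of $u$;
* every point that is a digit of $\operatorname{code}(F,u)$.

Let $H$ be a marked hierarchy whose bases exceed 6. A *realization* of a closed set $X$ in $H$ is a strictly increasing map $e$ from $X$ to the bases such that, for all $z=(F,u)\in X$,
$$r_{e(z)}>e(\operatorname{top}F),\qquad g_{e(z)}\ge e(\operatorname{code}z).\tag{3}$$
Here $e$ fixes the digits $0,\dots,6$. If $f$ accompanies a budding or a forward base change, then $f\circ e$ is again a realization.

For closed sets $X\subseteq X'$, write $X\to_mX'$ if the following holds. For every $i\ge5$ and every realization $e$ of $X$ in the greedy hierarchy $H_i$, the map ${\uparrow}_{i+m-1}\circ\dots\circ{\uparrow}_i\circ e$ extends to a realization of $X'$ in $H_{i+m}$. These arrows compose, with their indices adding, and $X\to_1X$.

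The next lemma describes what one budding achieves.

**Lemma 7.** Let $X\subseteq X'$ be closed. Let $w=(F,s)\in X'$ and $z=(F,t)\in X$ with $s<t$, and suppose $X$ has no point in $[w,z)$. Suppose every point of $X'\setminus X$ other than $w$ is inside a frame owned by $w$. Let
$$\iota:\{v\in X':v<z\}\to X$$
be strictly increasing and the identity below $w$, with $\iota(w)=z$. Assume that

1. $\iota(\operatorname{code}w)<\operatorname{code}z$;
2. whenever $v=(S,u)\in X'\setminus X$, $v\ne w$ and $\iota(v)=(\bar S,\bar u)$, we have
$$\iota(\operatorname{code}v)=\operatorname{code}\iota(v),\qquad\iota(\operatorname{top}S)\le\operatorname{top}\bar S,\qquad\iota(\operatorname{top}S)<\operatorname{top}F.$$

Then $X\to_1X'$.

*Proof.* Follow a realization of $X$ through the greedy step until the base realizing $z$ has its turn. Call the realization at that moment $e$, and put $b=e(z)$ and $r=r_b$.

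We have $r>e(\operatorname{top}F)\ge b$. All values of $\iota$ are at most $\operatorname{top}F$. So $q=e\iota(\operatorname{code}w)$ lies in $P(r)$, and $q<g_b$ by assumption 1. Thus $b$ is fertile and $q\le g_b^-$.

Let $f$ accompany the budding at $b$. Put $e'=fe$ on $X$ and $e'=e\iota$ on $X'\setminus X$. The new points go to old bases in $[b,r)$, which budding retains. Below $z$, the map $e'$ equals $e\iota$ and has values below $r$. From $z$ onwards its values are at least $f(b)=r$. So $e'$ is strictly increasing.

Condition (3) persists on $X$. The base $e'(w)=b$ now has reach $f(r)>e'(\operatorname{top}F)$ and counter $g_b^-\ge q=e'(\operatorname{code}w)$.

For any other new point $v=(S,u)$, put $c=e\iota(v)\in(b,r)$. By assumption 2,
$$r_c>e(\operatorname{top}\bar S)\ge e'(\operatorname{top}S),\qquad r-1\ge e(\operatorname{top}F)>e'(\operatorname{top}S).$$
Hence $r'_c>e'(\operatorname{top}S)$. So the polynomial $e'(\operatorname{code}v)=e(\operatorname{code}\iota(v))$ lies in $P(r'_c)$. It is at most $g_c$, and therefore at most $g'_c$.

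Thus $e'$ realizes $X'$. The rest of the greedy step preserves this. ∎

Given a closed set $X$ and a frame $F$, define recursively when $u$ is *supported in $F$*. A non-native $u\in U_F$ is supported if $[u]_F\in X$. A native symbol is supported if all its parts are.

**Lemma 8.** Let $X$ be closed, let $\operatorname{top}F\in X$, and let $s$ be supported in $F$. Then there is $X'$ with $X\to_{7^{|s|}}X'$ and $[s]_F\in X'$, such that all points of $X'\setminus X$ are inside $F$.

*Proof.* Use induction on $|s|$, for all $X$ and $F$ at once. We may assume that $s$ is native. By at most three applications of the induction hypothesis, enlarge $X$ to contain $[v]_F$ for every part $v$ of $s$. Put $w=(F,s)$, and assume $w\notin X$.

Let $t>s$ be least with $z=(F,t)\in X$. It exists because $\operatorname{top}F\in X$. Since $X$ is closed under owners,
$$X\text{ has no point in }[w,z).\tag{4}$$
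Put $Y=\{v\in U_F:[v]_F\in X\}$. If $t$ is a term, then $s,t,Y$ satisfy the hypotheses of Lemma 6.

**Case 1: $s$ is simple.** Comparing the first three summands shows that $\operatorname{code}w<\operatorname{code}z$. If $t$ is a term, this is Lemma 6(a). If $t$ is a symbol $\top_\beta$, it is immediate.

The set $X\cup\{w\}$ is closed, and the digits of $\operatorname{code}w$ are below $w$. Lemma 7 gives $X\to_1X\cup\{w\}$. So once its parts are present, a simple symbol is inserted in one step, without using the induction hypothesis.

**Case 2: $s=\Psi^\xi_\pi(\gamma)$, of depth $j$.** Since $s<\pi\in Y$, we have $t\le\pi$. So $t$ is a term, and (I) or (II) of Lemma 6 holds. In both alternatives the chains of $s$ and $t$ agree at all indices below $j$. We write $t_i,\alpha_i,\xi_i$ for the chain data of $t$. For $1\le i\le j$ put
$$S_i=F^\frown(s,i),\qquad G_i=F^\frown(t,i),$$
**except that $G_j=F$ in alternative (I)**. We shall obtain $S_i$ as a copy of part of $G_i$.

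*Preparation.* We first arrange that
$$(G_j,\top_\gamma)\in X\quad\text{and}\quad[\xi]_{G_1}\in X.\tag{5}$$

Suppose $G_i\ne F$. Then $\operatorname{top}G_i\in X$, since it is a digit of $\operatorname{code}z$. Every $v\in Y\cap U_{G_i}$ is supported in $G_i$, by induction on $|v|$. Indeed, if $v$ is not native to $G_i$, then $[v]_{G_i}$ is $[v]_F$ or $z$. If it is native, its parts lie in $Y\cap U_{G_i}$.

If $G_j\ne F$, then $\gamma\le\alpha_j$, so $\gamma\in C(\gamma,s)\subseteq C(\alpha_j,t)$. If $G_1\ne F$, then $\xi\le\alpha_1$: for $j>1$ this follows from $\xi<\xi_1$, and for $j=1$ from $\xi\le\gamma\le\alpha_1$. So $\xi\in C(\xi,s)\subseteq C(\alpha_1,t)$.

Two more applications of the induction hypothesis therefore insert $[\gamma]_{G_j}$ and $[\xi]_{G_1}$. Where the frame in question is $F$, the point is already present. Since $\gamma\le\beta_{G_j}$, Case 1 then inserts $(G_j,\top_\gamma)$ in at most one step.

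This gives (5). All the added points are inside $F$ and above $z$, so (4) still holds.

*The copying map.* Define $\iota$ as follows. It is the identity below $w$, and $\iota(w)=z$. On points inside $S_i$, it replaces the prefix $S_i$ by $G_i$.

For a frame $S$ equal to or extending $S_i$, let $\bar S$ be the result of this replacement. We claim that $\bar S$ is a frame, that every native symbol of $S$ is native to $\bar S$, and that
$$U_S\subseteq U_{\bar S},\qquad\beta_S\le\beta_{\bar S},\qquad\iota([v]_S)=[v]_{\bar S}\quad(v\in U_S).\tag{6}$$

First let $S=S_i$. The inequality of bounds comes from Lemma 6(b), or from $\gamma<\beta_F$ when $G_i=F$. The inclusion follows because $s<t$. The native terms of $S_i$ lie above $t_{i-1}$, so they are native to $G_i$. When $G_i=F$, this uses $t_{i-1}=t$. For $v<s$, both sides of the last equation in (6) equal $[v]_F$. For $v=t_{i-1}$, both equal $z$. For native $v$, the equation is the definition of $\iota$.

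The claim passes from $S$ to $S^\frown(u,l)$ directly from the definition of frames. For these longer frames the two bounds are equal.

The map $\iota$ is strictly increasing. It preserves the order inside each $S_i$, and the images of $S_1,\dots,S_j$ follow $z$ in that order. In alternative (I), note that the native symbols of $S_j$ exceed $t$, so the image of $S_j$ lies above all frames owned by $z$.

By (6) and the equality of bounds for longer frames,
$$\iota(\operatorname{code}v)=\operatorname{code}\iota(v)\quad\text{for $v$ inside any }S_i.\tag{7}$$
The largest value of $\iota$ is $\iota(\operatorname{top}S_j)=(G_j,\top_\gamma)$, and this is below $\operatorname{top}F$.

*The new set.* Put $X'=X\cup\iota^{-1}[X]$. This set is finite. By (4), a point $v$ in the domain of $\iota$ lies in $X'$ exactly when $\iota(v)\in X$. We check that $X'$ is closed.

Let $v=(S,u)$ be a new point other than $w$. By (6) and (7), $\iota$ sends the points for its parts and digits to those of $\iota(v)$. It sends the owner of $S$ to $z$ or to the owner of $\bar S$. It sends $\operatorname{top}S$ to $\operatorname{top}\bar S$ or to $(G_j,\top_\gamma)$. All these points lie in $X$.

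For $w$, the required top, owner and parts are already in $X$. The map $\iota$ sends each digit of $\operatorname{code}w$ that is a point to a digit of $\operatorname{code}z$ or to one of the points in (5). So $X'$ is closed.

*Comparing the codes.* Let $E_i$ be the exponents belonging to $z$. The polynomials $\iota(\operatorname{code}w)$ and $\operatorname{code}z$ share their first three summands and the summands indexed by $i<j$. The remainder of $\iota(\operatorname{code}w)$ is
$$T^{E_{j-1}}\cdot(G_j,\top_\gamma)+T^{\,T\cdot[\xi]_{G_1}+1}.$$

In alternative (I), the remainder of $\operatorname{code}z$ is $T^{E_{j-1}+1}$, which is larger.

In alternative (II), the remainder of $\operatorname{code}z$ begins with $T^{E_{j-1}}\cdot(G_j,\top_{\alpha_j})$. This is followed by a summand with exponent at least $T\cdot[\xi_j]_{G_1}$. Since $(\gamma,\xi)<(\alpha_j,\xi_j)$, this remainder is again larger.

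All hypotheses of Lemma 7 now hold, so $X\to_1X'$. The total number of steps is at most $5\cdot7^{|s|-1}+2\le7^{|s|}$. ∎

## 7. Proof of Theorem B

Let $L$ be the direct limit of the linear orders $L_i=\mathbb N$ along the maps ${\uparrow}_i$. We regard $L_0\subseteq L_1\subseteq\dots\subseteq L$. A *proper base of $L_i$* is a base of $H_i$ other than the least one. It remains a proper base at all later stages. Let $y_{-1}$ be the element $6\in L_0$.

**Lemma 9.** Let $u_0>\dots>u_\ell$ be terms. There are $y_{-1}>y_0>\dots>y_\ell$ in $L$ such that, for $0\le j\le\ell$, the element $y_j$ is a proper base of $L_{\sigma_j}$, where $\sigma_j=5+\sum_{i\le j}7^{|u_i|}$.

*Proof.* The set containing only the top of the main frame is closed. The code of this point is below $T^{T^T}$. So sending it to the image of 6 gives a realization in $H_5$.

Every term is supported in the main frame. Insert $u_0,\dots,u_\ell$ successively by Lemma 8, and let $y_j$ realize $u_j$. These bases have nonzero counters by (3), so they are proper. ∎

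It remains to show that the process cannot descend past these bases before they are created. Regard $n_i$ as an element of $L_i$. If $n_i>0$, then $n_{i+1}$ is the largest element of $L_{i+1}$ below $n_i$. Hence
$$n_i>y\ \text{ and }\ y\in L_{i+1}\quad\Longrightarrow\quad n_{i+1}\ge y.\tag{8}$$

The number $4=2^2$ has base 2 in $H_0$. So its image $(i+2)^{i+2}$ lies below every proper base of $H_i$.

Call an ordinal $\lambda<\omega^\omega$ *$i$-small* if the exponents and coefficients of its Cantor normal form are at most $i$. Let $\lambda(i+2)$ be the result of replacing $\omega$ by $i+2$. If $b$ is a proper base of $H_i$ and $\lambda$ is $i$-small, then $\lambda(i+2)<(i+2)^{i+2}<b$. The next base is at least $2b$, so $b+\lambda(i+2)$ has base $b$. Since ${\uparrow}_i$ respects expansions, it sends this number to ${\uparrow}_ib+\lambda(i+3)$.

For every proper base $b$ and every $\lambda<\omega^\omega$, these numbers therefore define an element $b+\lambda$ of $L$. It increases strictly with $\lambda$ and lies below all bases greater than $b$. It belongs to $L_i$ whenever $b$ is a proper base of $L_i$ and $\lambda$ is $i$-small. Likewise, $10=6+2^2\in L_0$ exceeds every $y_{-1}+\lambda$.

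Put $A_0(i)=i+1$ and $A_{k+1}(i)=A_k^{(i)}(i)$, the $i$-fold iterate. Every unary primitive recursive function is eventually dominated by some $A_k$.

**Lemma 10.** Let $k\le i$, let $b$ be a proper base of $L_i$, and let $\lambda$ be $i$-small with all exponents at least $k$ (possibly $\lambda=0$). If $n_i\ge b+(\lambda+\omega^k)$, then $n_{A_k(i)}\ge b+\lambda$.

*Proof.* Use induction on $k$. The case $k=0$ is (8). For $k+1$, we have $n_i\ge b+(\lambda+\omega^k\cdot i)$. Apply the induction hypothesis $i$ times, to $\lambda+\omega^k\cdot m$ for $m=i-1,\dots,0$. ∎

Now let $\theta$ be provably recursive in KP + Π₃-reflection, and take $h,d,\ell$ from (N4). The function
$$\sigma(x,j)=5+\sum_{i\le j}7^{|h(x,i)|}$$
is primitive recursive. Choose $k$ such that, for all sufficiently large $i$,
$$A_k(i)\ge\max\bigl(\sigma(x,j),d(x,j)\bigr)\quad\text{whenever }x,j\le i+10.$$

Let $x$ be sufficiently large, and write $\ell=\ell(x)$. Apply Lemma 9 to $h(x,0)>\dots>h(x,\ell)$ to obtain $y_0,\dots,y_\ell$. Start the greedy process at $n_0=x$, and put
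$$i_0=x-10,\qquad i_{j+1}=A_k(i_j)+1.$$
Then $x,j\le i_j+10$ for all $j$. So $i_{j+1}>\sigma(x,j)$, and $y_{j-1}$ is a proper base of $L_{i_j}$ for $0\le j\le\ell+1$. We claim that
$$n_{i_j}\ge y_{j-1}+\omega^k\qquad(0\le j\le\ell+1).$$

For $j=0$, apply (8) successively to the elements $x-1,x-2,\dots,10$ of $L_0$. This shows that $n_{i_0}$ is at least the element $10\in L_0$, which exceeds $y_{-1}+\omega^k$.

Suppose the claim holds for some $j\le\ell$. Lemma 10 gives
$$n_{A_k(i_j)}\ge y_{j-1}>y_j+\omega^k.$$
Since $y_j+\omega^k\in L_{i_{j+1}}$, implication (8) gives the claim for $j+1$.

In particular $n_{i_{\ell+1}}>0$, and therefore
$$\operatorname{Len}(x)>A_k(i_\ell)\ge d(x,\ell)\ge\theta(x).$$
So Len eventually dominates $\theta$.

If KP + Π₃-reflection proved that the greedy process always terminates, then Len would be provably recursive in that theory and would eventually dominate itself. This is impossible, and Theorem B follows. ∎
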